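\documentclass[a4paper,11pt]{amsart}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\I{\mathsf{i}}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\tr{\operatorname{tr}}
\def\Ad{\operatorname{Ad}}
\def\ord{\operatorname{ord}}
\def\sa{\mathsf a}\def\sk{\mathsf k}\def\sg{\mathsf g}
\def\scc{\mathsf c}\def\sw{\mathsf w}

\title[Perturbative invariants and the spectral curve]{Perturbative invariants of hyperbolic knots are not determined by the spectral curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct infinitely many pairs of hyperbolic knots that share the geometric component of the $A$-polynomial, but for which the higher-loop terms of the conjectural expansion of the colored Jones polynomial cannot agree. Hence neither topological recursion nor any other procedure recovers this expansion from the curve alone. We also show that the formula of Borot and Eynard, with a base point and a theta characteristic adapted to the knot, can hold only if the curve has small degree or the torsion is degenerate.
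\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The colored Jones polynomials $J_N(q)$ of a hyperbolic knot $K\subset S^3$ are expected to see the geometry of the knot complement when $N$ is large. Gukov \cite{Gukov} and Gukov and Murakami \cite{GM} made this precise to all orders. Put $q=e^\hbar$ and keep $x=N\hbar-2\pi\I$ fixed. They conjectured that, up to a factor independent of $x$, the polynomial $J_N(q)$ is asymptotic to
\begin{equation}\label{eq:psi}
 \Psi(x;\hbar)=\frac{\tau_K^{-1/2}}{\sinh(x/2)}
 \exp\Big(\hbar^{-1}S_0+\sum_{r\geq1}\hbar^rS_{r+1}\Big),
 \qquad dS_0=y\,dx .
\end{equation}

The first two terms of this expansion are classical. Deform the holonomy of the complete hyperbolic structure, and let $e^{x/2}$ and $Y=e^y$ be the eigenvalues of the meridian and the longitude. The points $(X,Y)$, where $X=e^x$, lie on the geometric component of the $A$-polynomial \cite{CCGLS}. We denote its compact normalization by $\Sigma$ and call $(\Sigma,X,Y)$ the \emph{spectral curve} of $K$. The function $\tau_K$ is the adjoint Reidemeister torsion with respect to the meridian \cite{Porti}. It is rational on $\Sigma$ by \cite{Porti,Dunfield}. The \emph{stable terms} $S_2,S_3,\dots$ are the higher-loop invariants of complex Chern--Simons theory.

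Topological recursion \cite{EO} produces a series of the same shape from a curve with two functions. Dijkgraaf, Fuji and Manabe \cite{DFM} proposed that, applied to $\Sigma$, it computes the stable terms. Gukov and Su{\l}kowski \cite{GS} proposed to obtain the torsion and the quantum $A$-polynomial from the curve as well. Borot and Eynard \cite{BE} added theta functions to the construction and arrived at a precise conjecture, which depends on a base point and a theta characteristic.

Recently Hock and Shadrin \cite{HS} proved this conjecture for the figure eight knot. They asked whether it extends to other hyperbolic knots, and more generally how the initial data on the curve should be chosen. Common to all these works is the expectation of a map
\begin{equation}\label{eq:arrow}
 (\Sigma,X,Y)\ \longmapsto\ (dS_2,dS_3,\dots).
\end{equation}
In this article we show that no such map exists.

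\subsection{Main statement}

We use a single property of the colored Jones polynomial. A series $\Psi$ is called \emph{$q$-holonomic} if
\begin{equation}\label{eq:hol}
 \sum_k A_k(X,q)\,\Psi(x+k\hbar;\hbar)=0
\end{equation}
for finitely many polynomials $A_k$, not all zero. An \emph{admissible series} for $K$ is a $q$-holonomic series of the form \eqref{eq:psi}, with coefficients holomorphic on a disk in $\Sigma$. The sequence $J_N$ satisfies a recurrence of this kind for every knot \cite{GL}, and a locally uniform asymptotic expansion inherits it; see \cite[Section~3]{HS}. Thus, whenever the conjecture of Gukov and Murakami holds locally uniformly in $x$, the expansion is admissible.

\begin{theorem}\label{thm:main}
There are infinitely many pairs $K,K'$ of hyperbolic knots in $S^3$ with the following properties.
\begin{enumerate}
\item The spectral curves of $K$ and $K'$ coincide.
\item The quotient $\tau_K/\tau_{K'}$, as an algebraic function of $X$, has a branch point in $\C^*$. In particular, it is not constant.
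\item If $\Psi$ and $\Psi'$ are admissible series for $K$ and $K'$ on the same disk, then $dS_r\neq dS_r'$ for some $r\geq2$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main}
There is no map \eqref{eq:arrow}, with values in meromorphic differentials on $\Sigma$, such that the resulting series \eqref{eq:psi} is $q$-holonomic for every hyperbolic knot. In particular, no such map gives the asymptotic expansion of the colored Jones polynomial of every hyperbolic knot in the form \eqref{eq:psi}.
\end{corollary}

We do not prove that the expansion exists for our knots. The corollary does not need this: for at least one knot in each pair, a prediction made from the curve is incompatible with the recurrence and the one-loop term.

Borot and Eynard allow the base point and the characteristic to depend on the knot, and Corollary~\ref{cor:main} does not cover this freedom. Our second result does. Let $\iota$ be the involution $(X,Y)\mapsto(X^{-1},Y^{-1})$ of $\Sigma$, and let $\xi$ be a root of $X$ of maximal order in $\C(\Sigma)$.

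\begin{theorem}\label{thm:BE}
Let $K$ be a hyperbolic knot. Assume that the zeros of $dx$ on $\Sigma$ are simple, and that $dy$ is holomorphic and nonzero at them, so that topological recursion is defined. Suppose that, for some theta characteristic and some base point $o$ with $X(o)\in\C^*$, the Borot--Eynard formula gives the stable terms of an admissible series. Then one of the following holds:
\begin{enumerate}
\item $\tau_K$ has a multiple zero at $o$;
\item $\tau_K$ has a pole over $\C^*$;
\item the fiber of $\xi$ through $o$ is contained in $\{o,\iota(o)\}$.
\end{enumerate}
In the last case $\deg\xi\leq4$, and $\deg\xi\leq2$ unless $X(o)=\pm1$.
\end{theorem}

The figure eight knot falls under the last case. There $X$ has degree two, and the base point used in \cite{HS} is a ramification point.

\subsection{Main idea of the construction}

The recurrence ties the stable terms to the torsion. Suppose that two $q$-holonomic series differ only by an algebraic factor $f(X)$. Then all the functions $f(q^kX)$ lie in one finitely generated field, which is impossible if $f$ has a branch point in $\C^*$. This is a variant of the familiar fact that algebraic solutions of $q$-difference equations are rational in a root of $X$ \cite{vdPS}. So the third statement of Theorem~\ref{thm:main} follows from the second one, which is classical.

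Mutation is the standard way to change a knot while keeping its geometry \cite{Ruberman,CL}, but it keeps the torsion too; compare \cite{Dubois,MFP}. We therefore mutate a two-component link and then pass to the cyclic cover branched along one component. The two knots obtained in the cover are related in the manner of the rotants of \cite{APR}. They have the same spectral curve, since the curve is already visible in the quotient orbifold. Their torsions, however, are products over the characters of the covering group. For a fourfold cover, the factor of the sign character is the trace of a product of $2\times2$ matrices, up to simple terms. Mutation exchanges two of these matrices, and we show that they do not commute.

Two earlier observations point in the same direction. Torsion polynomials can distinguish mutant knots \cite{DFJ}. On components of the character variety of dimension greater than one, torsion need not be a function of the boundary holonomy \cite{KN}.

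\subsection{Outline of the article}

In Section~\ref{sec:hol} we show that the stable terms determine the torsion up to a function of a root of $X$. In Section~\ref{sec:knots} we construct the knots and identify their spectral curves. In Section~\ref{sec:torsion} we compare their torsions and complete the proof of Theorem~\ref{thm:main}. Section~\ref{sec:BE} contains the proof of Theorem~\ref{thm:BE} and depends only on Section~\ref{sec:hol}.

\subsection{Beyond the spectral curve}

Theorem~\ref{thm:main} concerns the geometric component, which is the input in \cite{DFM,BE,HS}. We make no claim about the other components of the $A$-polynomial. We also do not decide whether the curve together with the torsion determines the stable terms.

The theorem applies to every construction of admissible series. For the series of Dimofte and Garoufalidis \cite{DG}, $q$-holonomicity is discussed in \cite{GZ}, and the one-loop term has been identified with the torsion by Ming and Wu \cite{MW}. These results are not used below.

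\section{Recurrence vs one-loop term}\label{sec:hol}

Shifts in $x$ are understood as Taylor expansions in $\hbar$. For a series of the form \eqref{eq:psi}, the \emph{shift quotients} $\Psi(x+k\hbar)/\Psi(x)$, $k\in\Z$, are power series in $\hbar$. We regard them as elements of the field of Laurent series in $\hbar$ with meromorphic coefficients.

\begin{lemma}\label{lem:fg}
The shift quotients of a $q$-holonomic series generate a finitely generated field extension of $\C(X,q)$.
\end{lemma}

\begin{proof}
Solve \eqref{eq:hol} and its shifts for their highest or their lowest term. This shows that all the $\Psi(x+k\hbar)$ lie in the $\C(X,q)$-span of finitely many of them.
\end{proof}

Recall that, in a finitely generated field extension, the elements that are algebraic over the base field form a finite extension.

\begin{proposition}\label{prop:rigid}
Let $h$ be an algebraic function of $X$. If $\Psi$ and $h^{1/2}\Psi$ are both $q$-holonomic, then $h$ has no branch point in $\C^*$.
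\end{proposition}

\begin{proof}
Adjoin to $\C(X,q)$ the function $h$ and the shift quotients of both series. The resulting field is finitely generated and contains $h(x+k\hbar)$ for every $k$. These elements are algebraic over $\C(q)(X)$, so they lie in one finite extension of it. If $h$ is ramified over $X_0\in\C^*$, then $h(x+k\hbar)$ is ramified over $X=q^{-k}X_0$. These points are distinct, while a finite extension is ramified over finitely many points.
\end{proof}

\section{The knots and their spectral curve}\label{sec:knots}

\subsection{Pretzel links and their covers}

For $j=(j_1,\dots,j_6)\in(4\Z)^6$, let $L_j$ be the pretzel link $P(1+2j_1,\dots,1+2j_6)$. Its diagram is a ring of six columns of half twists. It has two components, $A$ and $K_*$, and every column contains one strand of each. Neither component crosses itself, and their linking number is $\pm(3+\sum j_i)$, which is odd. Hence the fourfold cyclic cover of $S^3$ branched along $A$ is again $S^3$, and the preimage of $K_*$ is a knot. We denote this knot by $K_j$.

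The pairs in Theorem~\ref{thm:main} will be $K_j,K_{j'}$, where $j'=(j_2,j_1,j_3,\dots,j_6)$ and all $|j_i|$ are large.

Let $\Lambda$ be the link $L_0$ together with six circles $C_i$, where $C_i$ encircles the $i$-th column. Let $g_i$ and $c_i$ be the meridian and the longitude of $C_i$. We orient them so that the Dehn fillings $g_ic_i^{-j_i}=1$ produce $L_j$. The link $\Lambda$ is fully augmented, and so it is hyperbolic \cite{Adams,Purcell}.

Let $\mathcal O$ be the orbifold $S^3\setminus(K_*\cup C_1\cup\dots\cup C_6)$ with singular locus $A$ of order four. A spherical or toric suborbifold of $\mathcal O$ is a sphere with at most two cone points or a torus without cone points. Since $\Lambda$ is hyperbolic, $\mathcal O$ is therefore irreducible and atoroidal, and it is not Seifert fibered. By the orbifold theorem \cite[Theorem~1]{BP}, it is hyperbolic, with seven cusps.

\subsection{Deformations}\label{sec:def}

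Lift the holonomy of $\mathcal O$ to a representation $\rho_\infty\colon\pi_1(S^3\setminus\Lambda)\to SL_2(\C)$. We choose the lift for which the meridians of $A$ have trace $\sqrt2$ and all other meridians have trace $2$. Let $\mathcal D$ be a small neighborhood of $\rho_\infty$ among the characters that have trace $\sqrt2$ on the meridians of $A$.

Sans-serif letters denote half traces. We write $\sa=1/\sqrt2$ for the meridians of $A$, $\sk$ for the meridians of $K_*$, and $\scc_i$ for $c_i$. Put $\eta_i=\scc_i(\rho_\infty)=\pm1$. Since $g_i$ commutes with $c_i$, there are holomorphic functions $\vartheta_i$ on $\mathcal D$ such that
\begin{equation}\label{eq:theta}
 g_i\ \propto\ 1+\tfrac12\eta_i\vartheta_i\,(c_i-c_i^{-1}).
\end{equation}
The logarithmic holonomies $x$, $v_i$, $u_i$ of the meridian of $K_*$, of $c_i$ and of $g_i$ are then given by
\begin{equation}\label{eq:uv}
 \sk=\cosh\tfrac x2,\qquad \scc_i=\eta_i\cosh\tfrac{v_i}2,\qquad
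 \tanh\tfrac{u_i}2=\vartheta_i\sinh\tfrac{v_i}2 .
\end{equation}

We use the hyperbolic Dehn filling theorem \cite{NZ,BP} in the following form. The functions $\sk,\scc_1,\dots,\scc_6$ are coordinates on $\mathcal D$. If all $|j_i|$ are large and $x$ is small, the equations
\begin{equation}\label{eq:fill}
 u_i-j_iv_i=2\pi\I,\qquad i=1,\dots,6,
\end{equation}
have a unique small solution $\rho_j(x)$. Moreover, $\rho_j(0)$ is the holonomy of a complete hyperbolic structure on the filled orbifold. It follows that $K_j$ is hyperbolic, and that $\rho_j(x)$ restricts to a parametrization of its geometric component.

\subsubsection{Pages and pieces}

Let $\Gamma$ be the axis of the ring of columns, let $\gamma$ be its holonomy, and put $\sg=\frac12\tr\gamma$. The rotation by two columns is a symmetry of $\mathcal O$ with fixed circle $\Gamma$. So $\Gamma$ is a closed geodesic, and $\gamma$ is loxodromic on $\mathcal D$.

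The circle $\Gamma$ bounds disks $D_0,\dots,D_5,D_6=D_0$, where $D_i$ passes between the columns $i$ and $i+1$. We call them \emph{pages}. Each page meets $A$ once and $K_*$ once. Its group is generated by two meridians whose product is $\gamma$, and this pair is unique up to conjugation.

The cusps of $\mathcal O$ are tori, so at $\rho_\infty$ an elliptic element never shares a fixed point with a parabolic one. Hence the representation of a page is irreducible, and it is determined by $\sk$ and $\sg$. In this way all pages are identified with one standard page, and the identification of the flat bundles is unique up to sign.

The $i$-th \emph{piece} is the region between $D_{i-1}$ and $D_i$, with $C_i$ removed. All six pieces are homeomorphic, by maps that respect $A$, $K_*$ and the direction of the ring. A piece retracts onto the disk bounded by $C_i$ together with the torus around $C_i$. Its group is
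\begin{equation}\label{eq:piece}
 \langle a,k,g\mid gc=cg\rangle,\qquad c=ak .
\end{equation}
Here $a$ and $k$ are meridians of $A$ and $K_*$ on that disk, and $g$ and $c$ stand for $g_i$ and $c_i$. Put
\[
 a'=gag^{-1},\qquad k'=gaka^{-1}g^{-1}.
\]
The four ends of the column have meridians $a,k,a'^{-1},k'^{-1}$, in cyclic order. So the left page is generated by $(a^{-1},k')$, the right page is generated by $(a'^{-1},k)$, and $\gamma=a^{-1}k'=ka'^{-1}$. The character of the $i$-th piece is determined by $\sk$, $\scc_i$ and $\vartheta_i$.

\subsection{Mutation}

\begin{lemma}\label{lem:mutation}
For each $i$ there is an involution $\mu_i$ of $\mathcal D$ that fixes $\sk$ and $\sg$, exchanges the characters of the pieces $i$ and $i+1$, and fixes the characters of the other pieces. We have $\mu_1(\rho_j(x))=\rho_{j'}(x)$, and the knots $K_j$ and $K_{j'}$ have the same spectral curve.
\end{lemma}

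\begin{proof}
Take $i=1$. The sphere $F=D_0\cup D_2$ bounds a ball that contains the first two pieces. Let $\mu$ be the half-turn about the line in the projection plane that runs between these pieces. It is a symmetry of $\mathcal O$ and preserves $F$. It exchanges the two points of $F\cap A$, and also the two points of $F\cap K_*$.

An irreducible representation of a four-punctured sphere is determined, up to conjugation, by the traces of the four boundary curves and of three simple closed curves. For $\rho\in\mathcal D$, the map $\mu$ preserves all these traces. So we can replace $\rho$ by a conjugate of $\mu^*\rho$ on the ball and leave it unchanged outside. This defines $\mu_1$, and $\mu_1(\rho_\infty)=\rho_\infty$ by Mostow rigidity. The map $\mu_1$ exchanges $(\scc_1,\vartheta_1)$ with $(\scc_2,\vartheta_2)$, and hence it takes the solution of \eqref{eq:fill} for $j$ to the solution for $j'$.

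It remains to compare the longitudes. For $x\neq0$, the eigenlines of the meridians of $K_*$ with eigenvalue $e^{x/2}$ form a flat line bundle along a parallel of $K_*$. Once the pages are identified with the standard page, the transport through a piece is a number. Up to sign, it depends only on the character of that piece. The eigenvalue of the longitude of $K_*$ in $\Lambda$ is the product of these six numbers and a fixed power of $e^{x/2}$, so $\mu_1$ preserves it up to sign.

The fillings change this longitude by $\pm\sum j_i$ meridians, which is symmetric in $j$. Finally, a Seifert surface of $K_*$ lifts to one of $K_j$. Thus the meridian of $K_j$ projects to the meridian of $K_*$, and its longitude projects to the fourth power of the longitude. So $K_j$ and $K_{j'}$ have the same germ $Y(x)$, and hence the same spectral curve.
\end{proof}

In particular, all $\eta_i$ have the same value $\eta$. On the curve $v_1=\dots=v_6=0$ in $\mathcal D$, all $\vartheta_i$ are equal to one function $\vartheta(x)$.

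\subsection{Closing the ring}

We need two facts about the function $\sg$.

\begin{lemma}\label{lem:ring}
\begin{enumerate}
\item On the hypersurface $\sk=1$, the differential $d\sg$ at $\rho_\infty$ is a nonzero multiple of $d\scc_1+\dots+d\scc_6$.
\item The algebraic function $\vartheta(x)$ is not single-valued on the $x$-plane.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $b_i$ be the meridian of the upper arc through $D_i$, so that $b_6=b_0$. The lower arc has meridian $b_i^{-1}\gamma$, and $c_i$ is conjugate to $(b_{i-1}^{-1}b_i)^{\pm1}$. The half traces of $b_i$ and $b_i^{-1}\gamma$ are $(\sa,\sk)$ or $(\sk,\sa)$, alternately.

Choose a basis in which $\gamma=\operatorname{diag}(\sg+S,\sg-S)$, where $S^2=\sg^2-1$. In the first case the diagonal entries of $b_i$ are $\sa\pm(\sa\sg-\sk)/S$. In the second case $\sa$ and $\sk$ are exchanged. In both cases the off-diagonal entries $b_i^\pm$ satisfy
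\[
 -S^2b_i^+b_i^-=\sg^2-1+\sa^2+\sk^2-2\sa\sk\sg ,
\]
and this is nonzero by irreducibility. Put $w_i=b_i^+/b_{i-1}^+$ and $\sw_i=\frac12(w_i+w_i^{-1})$. Computing the trace of $b_{i-1}^{-1}b_i$, we obtain
\begin{equation}\label{eq:ring}
 \scc_i(\sg^2-1)=\sg(\sa^2+\sk^2)-2\sa\sk+\sw_i\,(\sg^2-1+\sa^2+\sk^2-2\sa\sk\sg),
 \qquad w_1\cdots w_6=1 .
\end{equation}

On the curve $v=0$ all $\scc_i$ equal $\eta$, so all $\sw_i$ are equal. If $w_iw_{i+1}=1$, then $b_{i+1}=b_{i-1}$. This is impossible near $\rho_\infty$, because $c_i$ and $c_{i+1}$ belong to different cusps. So all $w_i$ equal one sixth root of unity other than $\pm1$, and $\sw_i=\sw=\pm\frac12$. In particular, at $\rho_\infty$ the derivative of $\log w_i$ with respect to $\scc_i$, for fixed $\sg$, is nonzero and independent of $i$. Differentiating $w_1\cdots w_6=1$ now gives the first statement.

On the curve $v=0$, Equation~\eqref{eq:ring} reads
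\begin{gather*}
 (\sw-\eta)\sg^2+G\sg+H=0,\\
 G=\sk^2-2\sw\sa\sk+\sa^2,\qquad H=\sw\sk^2-2\sa\sk+\sw\sa^2-\sw+\eta .
\end{gather*}
Its discriminant $G^2-4(\sw-\eta)H$ is a monic quartic in $\sk$. If it were a square, it would be the square of $G$ plus a constant. The coefficients of $\sk^2$ and $\sk$ in $H$ would then be proportional to those in $G$, which forces $\sw^2=1$. So the discriminant has at least two roots of odd multiplicity.

The value of the discriminant at $\sk=1$ is a rational number plus $\sqrt2\,(\sw-4\eta)$, and so it is nonzero. Hence one of the roots of odd multiplicity differs from $\pm1$. Near such a root $\sk=\cosh(x/2)$ is a local coordinate on the $x$-plane. Therefore $\sg$ is not single-valued as a function of $x$.

Finally, $g=1+\vartheta(\eta c-1)$ on the curve $v=0$. So $2\sg=\tr(kga^{-1}g^{-1})$ is a polynomial in $\vartheta$ and $\sk$, and $\vartheta$ is not single-valued either.
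\end{proof}

\section{Comparison of the torsions}\label{sec:torsion}

We first express $\tau_{K_j}/\tau_{K_{j'}}$ through a function $R$ on $\mathcal D$ that does not depend on $j$. We then show that $R$ is not identically $1$. In the last step we expand $R(\rho_j(x))$ in the numbers $1/j_i$, and we find the multivalued function $\vartheta$ in the expansion.

We use the Mayer--Vietoris formula for torsion, and the fact that an acyclic torus has torsion $1$; see \cite{Porti,PortiSurvey}. Constant factors, and the choice between a torsion and its inverse, play no role in this section.

\subsection{Splitting by characters}

A local system on the complement of a link extends to a sheaf on $S^3$. The stalk at a point of the link is the space of vectors fixed by the meridian. We call this sheaf the \emph{extension} of the local system, and we compute its torsion from cellular cochains.

Up to sign, $\tau_K$ is the torsion of the extension of $\Ad\rho$. Indeed, for small $x\neq0$, the local system $\Ad\rho$ splits near $K$ into three lines, with meridian holonomies $1$, $X$ and $X^{-1}$. The last two extend by zero and contribute $1$. The first one extends as a constant sheaf over the solid torus. In the Mayer--Vietoris sequence it supplies the bases of $H^1$ and $H^2$ that define the torsion with respect to the meridian.

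For $\zeta^4=1$, let $\chi_\zeta$ be the character that takes the meridians of $A$ to $\zeta$ and all other meridians to $1$. It descends to the fillings, since $4$ divides each $j_i$. Let $W_\zeta$ be the extension of $\Ad\rho\otimes\chi_\zeta$ over $A\cup K_*$. The direct image of the extension of $\Ad\rho$ under the fourfold cover is $\bigoplus_\zeta W_\zeta$. Hence
\begin{equation}\label{eq:split}
 \tau_{K_j}=\tau(L_j;W_1)\,\tau(L_j;W_{\I}\oplus W_{-\I})\,\tau(L_j;W_{-1}).
\end{equation}

For $\zeta\neq1$, the cohomology of $W_\zeta$ on a page is concentrated in degree one. It is the quotient of $\mathfrak{sl}_2$ by the two subspaces fixed by the two meridians. An element of $A$ acts by $\zeta$ times a rotation of order four, so this quotient $V_\zeta$ has dimension
\[
 \dim V_{\pm\I}=3-1-1=1,\qquad \dim V_{-1}=3-0-1=2 .
\]
The circle $c$ and the torus $\langle c,g\rangle$ are acyclic, because $\chi_\zeta(c)\neq1$ and $\Ad c$ is almost unipotent. So a piece has the same cohomology as the disk with group $\langle a,k\rangle$, which has dimension $\dim V_\zeta$.

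Let $\Phi_i^L$ and $\Phi_i^R$ be the restriction maps from the cohomology of the $i$-th piece to its left and right pages. For $\zeta=-1$ they are generically invertible, as we shall see in Section~\ref{sec:transfer}. In this case we define the \emph{transfer matrix} $M_i=\Phi_i^R(\Phi_i^L)^{-1}$, which acts on $V_{-1}$. Up to sign, it depends only on the character of the piece.

\begin{lemma}\label{lem:ratio}
There is a sign $\theta$ such that
\begin{equation}\label{eq:R}
 R=\frac{\det(1-\theta M_6M_5M_4M_3M_2M_1)}{\det(1-\theta M_6M_5M_4M_3M_1M_2)}
\end{equation}
is holomorphic on $\mathcal D$, and $\tau_{K_j}/\tau_{K_{j'}}$ is a constant multiple of $R(\rho_j(x))^{\pm1}$.
\end{lemma}

\begin{proof}
We compare the three factors in \eqref{eq:split}.

The space $H^1(F;W_1)$ is the tangent space to the variety of characters of the sphere $F$ with fixed traces at the punctures. The other cohomology groups of $F$ vanish. We saw that $\mu$ acts trivially on this variety, so it acts trivially on $H^1(F;W_1)$. The Mayer--Vietoris sequences of $L_j$ and $L_{j'}$ along $F$ are therefore the same, and the first factors agree up to sign.

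Now let $\zeta\neq1$. The filling solid tori are acyclic, and each contributes a factor that depends only on $v_i$. The product of these factors is symmetric, so it remains to consider the torsion of $W_\zeta$ on $\mathcal O$.

This torsion is a holomorphic function on $\mathcal D$ without zeros. Indeed, $A$ has odd linking number with each of the other components of $\Lambda$, so the fourfold cover of $\mathcal O$ has seven cusps. Its first cohomology with coefficients in $\Ad\rho_\infty$ then has dimension seven \cite{Porti}, and the character $\zeta=1$ accounts for all of it. So $H^1(W_\zeta)=0$ at $\rho_\infty$ for $\zeta\neq1$. The groups $H^0$ and $H^3$ and the Euler characteristic vanish too, so $W_\zeta$ is acyclic.

Remove a neighborhood of $\Gamma$, which is acyclic, and cut the rest along the pages. The torsion becomes a product of three terms:
\begin{itemize}
\item a function of $\sk$ and $\sg$, coming from $\Gamma$ and from the pages;
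\item a product over $i$ of one fixed function of the character of the $i$-th piece;
\item the determinant of the cyclic map $(f_i)_i\mapsto(\Phi_i^Rf_i-\Phi_{i+1}^Lf_{i+1})_i$, to the power $\pm1$.
\end{itemize}
The identifications of the pages introduce constant roots of unity, which we collect into one constant $\theta$. The first two terms are invariant under $\mu_1$. For $\zeta=\pm\I$ the determinant is $\prod_i\Phi_i^L-\theta\prod_i\Phi_i^R$, up to a constant, and this is invariant as well. For $\zeta=-1$ we have $\theta=\pm1$, and the determinant is $\prod_i\det\Phi_i^L\cdot\det(1-\theta M_6\cdots M_1)$, up to sign. Thus $R^{\pm1}$ is the quotient of the torsions of $W_{-1}$ on $\mathcal O$ at $\rho$ and at $\mu_1(\rho)$.
\end{proof}

\subsection{The transfer matrices}\label{sec:transfer}

\begin{lemma}\label{lem:nontrivial}
The function $R$ equals $1$ on the curve $v=0$, but it is not identically $1$.
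\end{lemma}

The first statement is clear, since $M_1=M_2$ on this curve. For the second one it suffices to work on the hypersurface $\sk=1$. There we compute the transfer matrix of the piece \eqref{eq:piece} explicitly.

\subsubsection{Characters of a piece}

Let $\mathbf e,\mathbf h,\mathbf f$ be the standard basis of $\mathfrak{sl}_2$, and normalize $k=1+\mathbf e$. A matrix of trace $\sqrt2$ that does not fix $\infty$ has the form
\[
 a(r,s)=\frac1{\sqrt2}\left(1+\frac1r\begin{pmatrix}s&-s^2-r^2\\1&-s\end{pmatrix}\right),
 \qquad \tr\big(a(r,s)^{\pm1}k\big)=\sqrt2\pm\frac1{\sqrt2\,r}.
\]
Conjugation by a translation changes only $s$, so we may take $a=a(r,\frac12)$. Put
\[
 m=r+\tfrac12,\qquad n=\tfrac14+r-r^2,\qquad \mathbf z=n\mathbf e+\mathbf f .
\]
Then $c\propto m+\mathbf z$, and $g\propto1+\lambda\mathbf z$ for some $\lambda$. Write $a'=a(r',s')$. The lower left entry of $gag^{-1}$ gives
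\begin{equation}\label{eq:rprime}
 r'=\frac{r(1-n\lambda^2)}{1+\lambda+(r^2+\frac14)\lambda^2}
   =r-\frac{1+t}{1+t^2},\qquad t=-\frac{1+(1-m)\lambda}{1+m\lambda}.
\end{equation}
So $(r',t)$ are birational coordinates on the variety of characters of a piece. The coordinate $r'$ is a M\"obius function of $\sg$, and hence it is common to all six pieces. Similarly, $r$ is a M\"obius function of $\scc_i$.

\subsubsection{Restriction to the right page}

In $W_{-1}$, the element $a$ acts by $-\Ad a$, which has no fixed vector. So every cohomology class of $\langle a,k\rangle$ is represented by a unique cocycle $f$ with $f(a)=0$. The value $f(k)$ is an arbitrary element of the image of $\Ad k-1$. For $a=a(r,s)$ we use the basis
\[
 e_1=\mathbf e,\qquad e_2=\tfrac12\mathbf h-(s+\tfrac12)\mathbf e
\]
of this image. It is compatible with translations. Let $e_1,e_2'$ be the corresponding basis for the pair $(a',k)$.

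Let $f(a)=0$ and $f(k)=e$. On the acyclic group $\langle c,g\rangle$, the cocycle $f$ is the coboundary of
\[
 \omega=(\Ad c+1)^{-1}\Ad(a)\,e=\tfrac12\Big(1+\frac{\operatorname{ad}\mathbf z}{2m}\Big)\Ad(k)^{-1}e .
\]
Hence $f(g)=(\Ad g-1)\omega$ and $f(a')=(1+\Ad a')f(g)$. Adding the coboundary of $f(g)$ makes the value at $a'$ vanish. So the restriction to the right page is
\[
 \Phi(e)=e+(\Ad k-1)(\Ad g-1)\,\omega .
\]

For $e=e_1$ and $e=e_2$ we find
\[
 \omega=\frac{\mathbf e}2-\frac{\mathbf h}{4m}
 \qquad\text{and}\qquad
 \omega=\frac{\mathbf h}4+\frac{\mathbf f-n\mathbf e}{4m},
\]
respectively. Put
\[
 P=\frac{\lambda(1+m\lambda)}{m(1-n\lambda^2)},\qquad
 Q=\frac{\lambda(m+n\lambda)}{m(1-n\lambda^2)} .
\]
The coefficients of $(\mathbf h,\mathbf f)$ in $(\Ad g-1)\omega$ are $\frac12(-Q,-P)$ in the first case and $\frac12(nP,Q)$ in the second. The operator $\Ad k-1$ takes $\mathbf e,\mathbf h,\mathbf f$ to $0,\ -2e_1,\ 2e_2'+2s'e_1$. Since $e_2=e_2'+(s'-\frac12)e_1$, we arrive at
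\begin{equation}\label{eq:Phi}
 \Phi=\begin{pmatrix}1+Q-s'P& s'(1+Q)-\frac12-nP\\ -P&1+Q\end{pmatrix}.
\end{equation}
At $\lambda=0$ this is the identity, so $\Phi$ is generically invertible.

\subsubsection{Restriction to the left page}

Consider the automorphism
\[
 a\mapsto a^{-1},\qquad k\mapsto k^{-1},\qquad g\mapsto kg^{-1}k^{-1}
\]
of the group \eqref{eq:piece}. It takes the pair $(a',k)$ to the conjugate of $(a^{-1},k'^{-1})$ by $(cgk^{-1})^{-1}$. In $PSL_2(\C)$ it is realized by the half-turn $w\mapsto2s-w$, which inverts both $a(r,s)$ and $k$.

Inverting the two generators acts on the cohomology of a pair by $e\mapsto-\Ad(\nu k^{-1})e$, where $\nu$ is this half-turn. In the basis $e_1,e_2$ this is $\sigma=\operatorname{diag}(1,-1)$. So the restriction to the left page is $\pm\sigma\Phi\sigma$. Absorbing the sign into $\theta$, we obtain
\begin{equation}\label{eq:M}
 M=\Phi\sigma\Phi^{-1}\sigma
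 =\frac1{\det\Phi}\begin{pmatrix}\Phi_{11}\Phi_{22}+\Phi_{12}\Phi_{21}&2\Phi_{11}\Phi_{12}\\
 2\Phi_{21}\Phi_{22}&\Phi_{11}\Phi_{22}+\Phi_{12}\Phi_{21}\end{pmatrix}.
\end{equation}
In particular, $\det M=1$ and $M\sigma M=\sigma$. Two such matrices have equal diagonal entries, so
\begin{equation}\label{eq:comm}
 M_2M_1-M_1M_2=\tr(\sigma M_2M_1)\,\sigma .
\end{equation}

\subsubsection{Proof of Lemma~\ref{lem:nontrivial}}

Fix a generic $r'$. At $t=\infty$ we have $r=r'$ and $\lambda=-1/m$, so $g\propto c^{-1}$ and $a'=k^{-1}ak$. Thus $s'=-\frac12$, $P=0$, $Q=-1/m$, and
\[
 \Phi=\frac1m\begin{pmatrix}m-1&-r\\0&m-1\end{pmatrix}.
\]
So $M(r',\infty)$ is an upper triangular unipotent matrix different from $1$. On the other hand, for small $\lambda\neq0$ we have $\Phi_{21}\Phi_{22}\neq0$, so $M$ is not upper triangular and does not commute with $M(r',\infty)$. By \eqref{eq:comm}, the rational function
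\[
 \Delta(r',t_1,t_2)=\tr\big(\sigma M(r',t_2)M(r',t_1)\big)
\]
is therefore not identically zero.

Now restrict to the slice $\sk=1$, $\scc_3=\scc_6$ of $\mathcal D$. On it $M_3=M_6$, by Lemma~\ref{lem:mutation}. By Lemma~\ref{lem:ring}(1), the functions $\sg,\scc_1,\scc_2,\scc_4,\scc_5$ are coordinates on the slice. By \eqref{eq:rprime}, the point $(r',t_1,t_2,t_4,t_5)$ therefore ranges over an open subset of $\C^5$.

We have $\det(1-\theta M)=2-\theta\tr M$ for any $M$ of determinant one. Up to sign, the numerator and the denominator of \eqref{eq:R} thus differ by
\begin{align*}
 \tr\big(M_3M_5M_4M_3(M_2M_1-M_1M_2)\big)
 &=\Delta(r',t_1,t_2)\,\tr(M_3\sigma M_3M_5M_4)\\
 &=\Delta(r',t_1,t_2)\,\Delta(r',t_4,t_5).
\end{align*}
This does not vanish identically, which proves the lemma. \qed

\subsection{Branching of the quotient}

\begin{lemma}\label{lem:branch}
There are $j\in(4\Z)^6$, with $\min_i|j_i|$ arbitrarily large, for which the algebraic function $R(\rho_j(x))$ is not single-valued on the $x$-plane.
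\end{lemma}

\begin{proof}
The functions $R$ and $\vartheta_i$ are algebraic in $\sk,\scc_1,\dots,\scc_6$ and holomorphic at $\rho_\infty$. Consider the variety on which they are single-valued, and the curve in it that continues the curve $v=0$. Being \'etale over the coordinate space and being a regular point of these functions are Zariski open conditions, and they hold at $\rho_\infty$. So they hold at all but finitely many points of the curve. Consequently, $R$ and the $\vartheta_i$ continue holomorphically, in all variables, along every path in $\{v=0\}$ that avoids a discrete set of values of $x$.

By Lemma~\ref{lem:ring}(2), we can choose such a loop $\beta$, based at $x=0$, along which $\vartheta$ changes. We indicate continuation along $\beta$ by a superscript.

Put $\varepsilon_i=1/j_i$. Equation~\eqref{eq:fill} becomes $v_i=\varepsilon_i(u_i-2\pi\I)$, and it can be solved for all small complex $\varepsilon$, uniformly along $\beta$. Since $u_i=\vartheta v_i+O(|v|^3)$ by \eqref{eq:uv}, the solution is
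\[
 v_i=-2\pi\I\,\varepsilon_i\big(1+\vartheta\varepsilon_i+O(|\varepsilon|^2)\big).
\]

The function $R$ is a power series in $v_1^2,\dots,v_6^2$. By Lemma~\ref{lem:nontrivial}, the series $R-1$ has a lowest nonzero homogeneous part, of some degree $d\geq1$ in these variables. Substituting the solution gives
\begin{equation}\label{eq:expansion}
 R=1+T(\varepsilon^2)+2\vartheta\sum_{i=1}^6\varepsilon_i^3\,(\partial_iT)(\varepsilon^2)
 +O(|\varepsilon|^{2d+2}).
\end{equation}
Here $\varepsilon^2=(\varepsilon_1^2,\dots,\varepsilon_6^2)$, and $T$ is a nonzero homogeneous polynomial of degree $d$ whose coefficients depend on $x$.

Suppose that $R^\beta=R$ for all $j\in(4\Z)^6$ with large entries. The corresponding points $\varepsilon$ form a product of six sequences tending to zero, so $R^\beta=R$ for all small $\varepsilon$. The terms of degree $2d$ in \eqref{eq:expansion} give $T^\beta=T$. The sum in the next term is nonzero, since its summands have different parities in $\varepsilon_1,\dots,\varepsilon_6$ and some $\partial_iT$ is nonzero. So the terms of degree $2d+1$ give $\vartheta^\beta=\vartheta$, which is a contradiction.
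\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $K=K_j$ and $K'=K_{j'}$, with $j$ as in Lemma~\ref{lem:branch}. These knots are hyperbolic by Section~\ref{sec:def}. There are infinitely many of them, because their volumes approach $4\operatorname{vol}(\mathcal O)$ from below.

The first statement is Lemma~\ref{lem:mutation}. An algebraic function of $X$ without branch points in $\C^*$ is single-valued in $x$, so the second statement follows from Lemmas~\ref{lem:ratio} and~\ref{lem:branch}.

Suppose that $dS_r=dS_r'$ for all $r\geq2$. Then $\Psi'$ equals $(\tau_K/\tau_{K'})^{1/2}\Psi$, up to a factor that is invariant under the shift of $x$ by $\hbar$. This contradicts Proposition~\ref{prop:rigid}.
\end{proof}

Corollary~\ref{cor:main} follows, since Equation~\eqref{eq:hol} is preserved by analytic continuation along $\Sigma$.

\section{Recurrence vs Borot--Eynard wave function}\label{sec:BE}

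We now prove Theorem~\ref{thm:BE}. We show that near a ramification point the kernel of Borot and Eynard is built from two fixed functions, with coefficients regular in $x$. A local version of Proposition~\ref{prop:rigid} then forces the amplitude of the kernel to agree with the torsion, up to a function of $\xi$. The pole of the kernel at the base point gives the conclusion.

\subsection{The kernel}

Choose a symplectic basis $(\mathfrak A,\mathfrak B)$ of cycles on $\Sigma$. Let $\mathcal T$, $\mathcal A$, $E$ and $B$ be the period matrix, the Abel map, the prime form and the normalized bidifferential. Let $\omega^{(g)}_m$ be the differentials of topological recursion, and put
\[
 \omega_m=\sum_{2g-2+m>0}\hbar^{2g-2+m}\omega_m^{(g)} .
\]
Fix a base point $o$ and a complex characteristic $(\delta,\delta')$ whose theta function $\Theta$ satisfies $\Theta(0)\neq0$. The constant shift of the argument of $\Theta$ in \cite{BE} is absorbed into $\delta'$.

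For $D=p+p'-o-\iota(o)$, the $2|2$ kernel is, up to a factor independent of $p$ and $p'$,
\begin{multline}\label{eq:kernel}
 \mathcal K(p,p')=\frac{E(p,p')\,e^{\hbar^{-1}\int_Dy\,dx}}
 {E(p,o)E(p,\iota o)E(p',o)E(p',\iota o)\sqrt{dx(p)\,dx(p')}}\\
 \times\sum_{\mathbf n-\delta\ \mathrm{integral}}
 e^{\pi\I\,\mathbf n\cdot\mathcal T\mathbf n+2\pi\I\,\mathbf n\cdot(\delta'+\mathcal A(D))}
 \exp\sum_{m\geq1}\frac1{m!}\Big(\int_D+\mathbf n\cdot\oint_{\mathfrak B}\Big)^{\otimes m}\omega_m .
\end{multline}
If $o$ is a zero of $dx$, the integrals starting at $o$ are regularized as in \cite{HS}. That is, one subtracts the constant term of the primitive, in a coordinate that is odd under the local involution.

Write $\mathcal K(p,\iota p)=e^{2S_0/\hbar}\,\mathcal K_0(p)\,(1+O(\hbar))$. Borot and Eynard predict that the last factor is the square of $\exp\sum_{r\geq1}\hbar^rS_{r+1}$, up to a constant. Equivalently,
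\begin{equation}\label{eq:h}
 \Psi^2\ \propto\ \frac{\mathcal K(p,\iota p)}{h\,\sinh^2(x/2)},
 \qquad h=\tau_K\,\mathcal K_0 .
\end{equation}
The function $h$ is meromorphic on $\Sigma$ up to constant multipliers. Hence $d\log h$ is a meromorphic differential.

\subsection{Local structure at a ramification point}

Let $a$ be a zero of $dx$. Choose a small disk around $a$, with a coordinate $t$ such that $x=t^2$ after a translation of $x$. Let $z\mapsto\bar z$ be the involution $t\mapsto-t$.

The even part of $y$ does not enter the stable differentials. It contributes to a wave function only a factor whose shift quotients lie in $\C[[x,\hbar]]$. So we may assume that $y$ is odd, and then it has a simple zero at $a$. Let $\varphi$ be the WKB solution of
\[
 \hbar^2\varphi''=y^2\varphi,\qquad \hbar\varphi'/\varphi=y+O(\hbar),
\]
where the prime denotes $\partial_x$.

Let $\int_D$ denote integration from a fixed point on the boundary of the disk to a point $p$ inside, plus any fixed combination of integrals along paths outside the open disk. Averages of such combinations are also allowed. Put
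\[
 W_k(z_1,\dots,z_k)=\sum_{g,m}\frac{\hbar^{2g-2+k+m}}{m!}\,
 \frac{(\int_D)^{\otimes m}\omega^{(g)}_{k+m}(z_1,\dots,z_k,\cdot)}{dx(z_1)\cdots dx(z_k)} .
\]
In this sum the terms with $\omega_2^{(0)}=B$ are included, and $\omega_1^{(0)}$ is omitted. Define $\psi(p)$, up to a constant, by
\begin{equation}\label{eq:local}
 \frac{\psi'}\psi=\frac y\hbar+\lim_{z\to p}\Big(W_1(z)-\frac1{x(z)-x}\Big),\qquad x=x(p).
\end{equation}
Each term of the sum \eqref{eq:kernel}, as a function of $p$, has this form when $a\notin\{o,\iota(o)\}$.

Both $\psi$ and $\varphi$ have an amplitude of order $t^{-1/2}$. So $\psi/\varphi$ is a series in $\hbar$ with coefficients meromorphic in $t$. Consequently, there is a unique expression $\psi=\alpha\varphi+\beta\,\hbar\varphi'$ in which the coefficients of $\alpha$ and $\beta$ are meromorphic in $x$.

\begin{lemma}\label{lem:regular}
The coefficients of $\alpha$ and $\beta$ are holomorphic at $x=0$.
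\end{lemma}

A statement of this kind is proved in \cite[Section~5]{HS} for a curve of genus zero. We derive it from the loop equations, by the method used for quantum curves in \cite{MO,EGFMO}.

\begin{proof}
Let $Z$ be a list of points of the disk that are farther from $a$ than $p$. Let $\psi[Z]$ be $\psi$ times the sum, over the set partitions of $Z$, of the products of the $W$'s of the blocks. We prove the lemma for all the $\psi[Z]$ at once.

\emph{A differential equation.} Consider
\begin{align*}
 \mathcal E_1(z)&=\psi[z,Z]+\psi[\bar z,Z],\\
 \mathcal E_2(z)&=\psi[z,\bar z,Z]+\hbar^{-1}y(z)\big(\psi[\bar z,Z]-\psi[z,Z]\big)-\hbar^{-2}y(z)^2\psi[Z].
\end{align*}
These are functions of $x(z)$, and the linear and quadratic loop equations \cite{EO} say that they are holomorphic at $x(z)=0$. Take a circle in the $x$-plane that separates $p$ from $Z$. Inside it, their only pole is a simple pole at $x(z)=x$.

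By \eqref{eq:local}, as $z\to p$ we have
\[
 \hbar^{-1}y(z)\psi[Z]+\psi[z,Z]=\frac{\psi[Z]}{x(z)-x}+\partial_x\psi[Z]+o(1).
\]
The same formula holds with $\bar z$ added to $Z$. Put $\widetilde\psi=\psi[\bar p,Z]-\hbar^{-1}y\,\psi[Z]$. The constant terms of $\mathcal E_1$ and $\mathcal E_2$ at $x(z)=x$ are then $\partial_x\psi[Z]+\widetilde\psi$ and $\partial_x\widetilde\psi$, where the last derivative is total.

These constant terms are also given by the integrals of $\mathcal E_1$ and $\mathcal E_2$ over the circle, against the Cauchy kernel $dx(z)/(2\pi\I(x(z)-x))$. Denote this integration by $\oint$. Eliminating $\widetilde\psi$ gives
\begin{equation}\label{eq:pde}
 (\hbar^2\partial_x^2-y^2)\psi[Z]
 =\hbar^2\partial_x\oint\mathcal E_1
 -\hbar\oint y(z)\big(\psi[\bar z,Z]-\psi[z,Z]\big)
 -\hbar^2\oint\psi[z,\bar z,Z].
\end{equation}

\emph{Elimination of the poles.} Write $\psi[Z]=\alpha_Z\varphi+\beta_Z\hbar\varphi'$. Assume that, for all $Z$, the coefficients of $\alpha_Z$ and $\beta_Z$ of order less than $k$ are holomorphic. Put $f_Z=[\hbar^k](\alpha_Z+y\beta_Z)$. We must show that $f_Z$ is holomorphic in $t$. Its pole order is bounded independently of $Z$, since only finitely many stable differentials contribute at order $\hbar^k$.

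The equation for $\varphi$ gives
\[
 (\hbar^2\partial_x^2-y^2)(\alpha\varphi+\beta\hbar\varphi')
 =\hbar\big((2y^2\beta'+2yy'\beta)\varphi+2\alpha'\hbar\varphi'\big)
 +\hbar^2(\alpha''\varphi+\beta''\hbar\varphi').
\]
In \eqref{eq:pde}, take the coefficient of $\hbar^{k+1}\varphi$ and add $y$ times the coefficient of $\hbar^{k+1}\cdot\hbar\varphi'$. Modulo holomorphic terms, the result is
\[
 2y\,\partial_xf_Z=y\oint(f_{z,Z}+f_{\bar z,Z})-\oint y(z)(f_{\bar z,Z}-f_{z,Z}).
\]
Suppose that the largest pole order of the $f_Z$ is $l\geq1$. The right-hand side has a pole of order at most $l$. But $2y\,\partial_x$ is $\partial_t$ times a unit, so for some $Z$ the left-hand side has a pole of order $l+1$. This contradiction completes the induction.
\end{proof}

\subsection{Comparison of the amplitudes}

\begin{lemma}\label{lem:amplitude}
If the series $\Psi$ in \eqref{eq:h} is $q$-holonomic, then near every zero $a$ of $dx$ the function $h$ is a meromorphic function of $x$.
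\end{lemma}

\begin{proof}
Since $\iota^*dx=-dx$, a simple zero of $dx$ is not fixed by $\iota$. Let $p$ be near $a$ and let $p'$ be near $\iota(a)$. Let $\varphi$ and $\widetilde\varphi$ be the WKB solutions at these two points.

Assume first that $a\notin\{o,\iota(o)\}$. Expand $\mathcal K(p,p')$ in the four products of $\varphi,\hbar\varphi'$ with $\widetilde\varphi,\hbar\widetilde\varphi'$. Apply Lemma~\ref{lem:regular} to each term of \eqref{eq:kernel}, in each of the two variables. The sum over $\mathbf n$ converges locally uniformly at each order in $\hbar$, so the four coefficients are holomorphic in $x(p)$ and $x(p')$.

If $a\in\{o,\iota(o)\}$, replace the two base points by their averages over the boundaries of the two disks. The average of a primitive over the circle is its constant term, so the stable terms are unchanged. The prime forms change in such a way that $\mathcal K(p,\iota p)$ is multiplied by a constant times $t^2=x$. So in this case the same conclusion holds for $x\,\mathcal K(p,\iota p)$.

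We now work inside $\C((t))((\hbar))$, over the fraction field $\mathbb F$ of $\C[[x,\hbar]]$. The $\C[[x,\hbar]]$-span of $\varphi$ and $\hbar\varphi'$ is stable under $\hbar\partial_x$, and hence under the shifts. The same holds for $\widetilde\varphi$. So the shift quotients of $\mathcal K(p,\iota p)$ lie in the field $\mathbb F(\hbar\varphi'/\varphi,\ \hbar\widetilde\varphi'/\widetilde\varphi)$.

By Lemma~\ref{lem:fg}, the shift quotients of $\Psi$ also lie in a finitely generated extension of $\mathbb F$. By \eqref{eq:h}, so do all the shifts $h(x+k\hbar)$.

Write $h=h_0(x)+t\,h_1(x)$. If $h_1\neq0$, this finitely generated extension contains $\sqrt{x+k\hbar}$ for every $k\in\Z$. But the elements $x+k\hbar$ are distinct primes of the factorial ring $\C[[x,\hbar]]$, so their square roots generate an infinite algebraic extension of $\mathbb F$. Hence $h_1=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BE}]
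By Lemma~\ref{lem:amplitude}, the rational function $d\log h/dx$ on $\Sigma$ generates an extension of $\C(X)$ that is unramified over $\C^*$. So it lies in $\C(\xi)$, and $d\log h$ is pulled back from the $\xi$-line. It follows that there is an integer $k$ such that
\[
 \ord_ph=k\,e_p
\]
at all points $p$ of the fiber of $\xi$ through $o$. Here $e_p\in\{1,2\}$ is the ramification index of $X$ at $p$.

Suppose that cases (2) and (3) do not hold. Then this fiber contains a point $p\notin\{o,\iota(o)\}$, and $\tau_K$ is regular at $p$. The only pole of $\mathcal K_0$ at $p$ can come from $dx$, so $\ord_p\mathcal K_0\geq1-e_p$. Hence
\[
 k\,e_p=\ord_p\tau_K+\ord_p\mathcal K_0\geq1-e_p,
\]
which gives $k\geq0$.

At $o$, the prime forms give $\mathcal K_0$ a pole of order at least two, and the theta function does not vanish. Therefore
\[
 \ord_o\tau_K=k\,e_o-\ord_o\mathcal K_0\geq2,
\]
and case (1) holds.

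Finally, in case (3) the fiber has at most two points, each of multiplicity at most two. It can contain two points only if $X(o)=X(o)^{-1}$.
\end{proof}

\begin{remark}
For the figure eight knot, in the coordinates of \cite{HS}, we have $X=w$ and $z+z^{-1}=w+w^{-1}-1$. The torsion is proportional to $z-z^{-1}$, and $\mathcal K_0$ is proportional to $(z-1)^{-2}dz/dx$. Hence $h$ is proportional to $(w-w^{-1})/(w+w^{-1}-3)$. This is a function of $X$ alone, as Lemma~\ref{lem:amplitude} requires.
\end{remark}

\end{document}
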